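\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\begin{center}
{\large\textbf{Fixed subgroups in large-type Artin groups: a short proof}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

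\begin{abstract}
Jones and Vaskou classified the fixed subgroups of those automorphisms of a large-type Artin group that are products of inner automorphisms, graph automorphisms and the global inversion. We give a short proof of their theorem, including the generating sets and the optimal bound on the rank. The original proof starts from the classification of centralisers. Ours starts from the CAT(0) property of the Deligne complex and recovers the centralisers as a special case. The main new step is an averaging argument for periodic flats.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{fixed subgroup} of an automorphism $\gamma$ of a group $G$ is
$$\Fix(\gamma)=\{g\in G \mid \gamma(g)=g\}.$$
The model result about these subgroups is due to Bestvina and Handel: when $G$ is free, the rank of $\Fix(\gamma)$ is at most that of $G$ \cite{BeHa}. This paper concerns an analogue for Artin groups.

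Let $\Gamma$ be a finite non-empty simplicial graph in which each edge $\{s,t\}$ carries an integer $m_{st}\geq 2$. The \emph{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, called \emph{standard generators}, with one relation
$$\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}$$
for each edge. Its \emph{rank} is the number of vertices, and it is \emph{large-type} if every $m_{st}$ is at least $3$. An induced subgraph $\Gamma'$ generates a copy of $A_{\Gamma'}$ \cite{vdL}. These subgroups and their conjugates are called \emph{parabolic}.

\begin{definition}
We write $\Aut(\Gamma)$ for the group of label-preserving automorphisms of $\Gamma$, and $\iota$ for the \emph{global inversion}, the automorphism of $A_\Gamma$ that inverts every standard generator. Together with the inner automorphisms, they generate a subgroup $\Aut_\Gamma(A_\Gamma)$ of $\Aut(A_\Gamma)$.
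\end{definition}

Crisp proved that in large type the fixed subgroup of a graph automorphism is again an Artin group \cite{Cri}. Jones and Vaskou extended this as follows.

\begin{theorem}[\cite{JV}]\label{main}
Let $A_\Gamma$ be a large-type Artin group of rank $n$, and let $\gamma\in\Aut_\Gamma(A_\Gamma)$.
\begin{enumerate}
\item The isomorphism type of $\Fix(\gamma)$, and generators of a finite index subgroup, are given by Theorems \ref{dihedral}, \ref{elliptic} and \ref{hyperbolic}.
\item Up to isomorphism, $\Fix(\gamma)$ is one of
$$\{1\},\quad \Z,\quad \Z^2,\quad F,\quad \Z\times F,\quad A_4,\quad A_{\Gamma'},\quad A_{\Gamma'}*\Z,\quad A_{\Gamma'}*F.$$
Here $F$ is non-abelian free of finite rank, $A_{\Gamma'}$ is a parabolic subgroup, and $A_4=\gen{u,v\mid uvuv=vuvu}$.
\item The rank of $\Fix(\gamma)$ is at most $n^2-2n+2$, and this bound is optimal for every $n$.
\item Hence $\Fix(\gamma)$ is a finitely generated Artin group, and for a given $\Gamma$ only finitely many isomorphism types occur.
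\end{enumerate}
\end{theorem}

The proof in \cite{JV} takes two classifications as input. One is that of centralisers in $A_\Gamma$ \cite[Remark 3.6]{MV}, which rests on the study of minimal sets and exotic dihedral subgroups in \cite[Sections 3 and 4]{VasIso}. The other is that of fixed subgroups in odd dihedral Artin groups \cite{Jon}. The proof then treats even dihedral groups, computes four kinds of fixed sets in the Deligne complex by separate inductions, and examines each kind of centraliser of a hyperbolic element.

We use neither classification. The facts about Artin groups that we quote are the embedding of parabolic subgroups, the CAT(0) property of the Deligne complex, and the normal form and centre of a dihedral Artin group. Inner automorphisms are treated together with all the others.

The framework is that of \cite{JV}: the automorphism $\gamma$ acts on the Deligne complex, and $\Fix(\gamma)$ preserves its minimal set. Within it we make three changes.
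\begin{itemize}
\item All dihedral groups are handled on one tree, taken from \cite[Lemma 4.9]{VasAcyl}. Automorphisms act on the link of a vertex by rotations or reflections, so their fixed sets can be seen without computation.
\item For elliptic $\gamma$, we represent each coset of a standard generator by its element of height zero. This identifies the orbits of $\Fix(\gamma)$ directly and removes the inductions. A version of this normalisation is used in \cite{JV} for one family of automorphisms. The resulting graph of groups follows the description of the centraliser of a generator by Martin and Przytycki \cite[Lemma 4.5, Remark 4.6]{MPAcyl}.
\item For hyperbolic $\gamma$, we give the walls of a flat weights in $[-1,1]$, so that any three concurrent walls satisfy
$$u_1u_2+u_2u_3+u_3u_1=-1.$$
Averaging this identity determines the periodic flats, and the same identity shows where a flat can branch.
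\end{itemize}
Periodic flats were first classified by Martin and Przytycki \cite{MPAb}, using polarisations, and our Lemma \ref{hexagon} is a reformulation of the case $m=3$ of their Lemma 3.1. The weights refine their edge directions and the systems of arrows of \cite{VasIso}. The subgroup $\gen{b,abc}\cong A_4$ and its action on a tree are due to Vaskou \cite{VasIso}. We prove what we need of these results. The quadratic identity and the averaging argument are, as far as we know, new.

Section \ref{secPrelim} sets up the Deligne complex, and Section \ref{secDihedral} deals with dihedral Artin groups. Section \ref{secGeneral} treats elliptic and then hyperbolic automorphisms, and ends with the proof of Theorem \ref{main}.

\section{Preliminaries}\label{secPrelim}

Throughout, $A=A_\Gamma$ is large-type. The \emph{height} $\hgt\colon A\to\Z$ is the homomorphism sending every standard generator to $1$.

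\begin{notation}
Let $\widehat A=A\rtimes(\Aut(\Gamma)\times\gen{\iota})$. We write its elements as $\gamma=g\psi$, where $g\in A$ and $\psi$ is $\sigma$ or $\sigma\iota$ with $\sigma\in\Aut(\Gamma)$. The \emph{sign} $\varepsilon$ of $\gamma$ is $1$ if $\psi=\sigma$, and $-1$ if $\psi=\sigma\iota$.

The automorphisms $\gamma(h)=\gamma h\gamma^{-1}=g\psi(h)g^{-1}$ of $A$ are exactly the elements of $\Aut_\Gamma(A_\Gamma)$. We therefore take $\gamma$ in $\widehat A$, so that $\Fix(\gamma)$ is its centraliser in $A$. \emph{Conjugate} will always mean conjugate by an element of $A$. Conjugating $\gamma$ conjugates $\Fix(\gamma)$ and does not change $\psi$.
\end{notation}

The equality $\hgt(\gamma(h))=\varepsilon\,\hgt(h)$ gives the following.

\begin{lemma}\label{height}
If $\varepsilon=-1$, then every element of $\Fix(\gamma)$ has height zero. If $\gamma\in\widehat A$ normalises $\gen{h}$ and $\hgt(h)\neq0$, then $\gamma(h)=h^\varepsilon$. \qed
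\end{lemma}

\subsection{The Deligne complex}

Let $U$ range over the empty set, the vertices and the edges of $\Gamma$, and let $A_U$ be the subgroup generated by $U$. The \emph{Deligne complex} $X$ has a vertex $gv_U$ for each coset $gA_U$, and a simplex for each chain of cosets. The \emph{type} of $gv_U$ is $|U|$. The vertices $v_U$ span a strict fundamental domain $K$ for the action of $A$. As in \cite{VasAut,JV}, this action extends to $\widehat A$ by
$$g\psi\cdot hv_U=g\psi(h)v_{\sigma(U)}.$$
Types are preserved, so an element that preserves a simplex fixes it pointwise.

The stabiliser in $A$ of a simplex is that of its vertex of least type. Thus triangles have trivial stabilisers, and the only edges with non-trivial stabilisers are the translates of the edges $[v_s,v_{st}]$. The stabiliser $\gen s$ of such an edge permutes the triangles containing it simply transitively. An edge $[v_\emptyset,v_{st}]$ lies in exactly two triangles.

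In the \emph{Moussong metric}, the edge $[v_\emptyset,v_s]$ has length $1$, and the triangle $[v_\emptyset,v_s,v_{st}]$ is Euclidean with angles $\pi/2$ at $v_s$ and $\pi/(2m_{st})$ at $v_{st}$. The group $\widehat A$ acts by isometries.

\begin{theorem}[{\cite[Proposition 4.4.5]{CD}}]
With the Moussong metric, $X$ is CAT(0). In particular, no link contains a cycle of length less than $2\pi$.
\end{theorem}

\subsection{Minimal sets}

Since $X$ has finitely many shapes of simplices, each $\gamma\in\widehat A$ attains its minimal displacement \cite{Bri}. The set $X^\gamma$ where it does so is convex and invariant under $\Fix(\gamma)$. There are two possibilities \cite[II.6.2, II.6.8]{BH}.
\begin{itemize}
\item The element $\gamma$ is \emph{elliptic}: $X^\gamma$ is its fixed set, a contractible subcomplex.
\item The element $\gamma$ is \emph{hyperbolic}: $X^\gamma$ is the union of its axes and splits as $T\times\R$. Any isometry commuting with $\gamma$ acts on it by an isometry of $T$ and a translation of $\R$.
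\end{itemize}

\begin{lemma}\label{discrete}
The translation lengths of the hyperbolic elements of $\widehat A$ are bounded away from zero.
\end{lemma}

\begin{proof}
The barycentric coordinates on $X$ are $C$-Lipschitz for some uniform $C$. Any point $p$ has coordinate at least $1/3$ at some vertex $v$. If $d(p,\gamma p)<1/(3C)$, then $\gamma p$ has positive coordinates at both $v$ and $\gamma v$. These vertices lie in one simplex and have the same type, so $\gamma v=v$.
\end{proof}

The union of the lines parallel to a given geodesic line is closed and convex, and splits as $T\times\R$ \cite[II.2.14]{BH}. We identify the points of $T$ with these lines. The next lemma is a form of \cite[Lemma 3.4]{VasIso}.

\begin{lemma}\label{parallel}
The factor $T$ is an $\R$-tree. If $\ell\in T$ is a branch point, then the line $\ell$ lies in the $1$-skeleton. In that case, for each edge of $\ell$, distinct directions of $T$ at $\ell$ enter distinct triangles containing that edge.
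\end{lemma}

\begin{proof}
Let $\ell\in T$. Choose $p\in\ell$ in the interior of a triangle if possible, and otherwise in the interior of any edge of $\ell$. Near $p$, the complex is isometric to $\Lambda\times\R$, where $\Lambda$ is a wedge of intervals and $\ell$ corresponds to the wedge point. There are two intervals in the first case, and one for each triangle containing the edge in the second. Near $p$, the copy of $T$ through $p$ is a convex subset of $\Lambda$. So $T$ is a complete CAT(0) space that is locally a tree, hence an $\R$-tree, and its branch points are as described.
\end{proof}

In particular, the factor $T$ of a hyperbolic minimal set is an $\R$-tree. Recall that an isometry of an $\R$-tree fixes a point or translates a line, and that the product of two isometries with disjoint non-empty fixed sets translates a line \cite[Section 1]{CM}.

\section{Fixed subgroups in dihedral Artin groups}\label{secDihedral}

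In this section $\Gamma$ is an edge $\{s,t\}$ with label $m\geq3$, and $\sigma$ exchanges $s$ and $t$. For $i\in\Z$, define $p_i$ by $p_0=1$, with $p_{i+1}=p_is$ for even $i$ and $p_{i+1}=p_it$ for odd $i$. Put $q_i=\sigma(p_i)$ and $\Delta=p_m=q_m$. Then
\begin{equation}\label{pq}
p_{i+m}=p_i\Delta,\qquad q_{i+m}=q_i\Delta,\qquad \iota(p_i)=q_{-i},\qquad sq_i=p_{i+1}.
\end{equation}
The centre of $A$ is generated by $\delta$, where $\delta=\Delta$ for even $m$ and $\delta=\Delta^2$ for odd $m$ \cite{BS}. We also put
$$\omega=p_{\lceil m/2\rceil}\,q_{\lceil m/2\rceil}^{-1}.$$
In Section \ref{secGeneral} these elements will be written $\Delta_{st}$, $\delta_{st}$ and $\omega_{st}$.

\begin{theorem}\label{dihedral}
Let $\gamma\in\widehat A$, and let $z=\gamma^2\in A$.
\begin{enumerate}
\item Suppose that $\gamma$ induces an automorphism of infinite order. If $\varepsilon=1$, then $\Fix(\gamma)\cong\Z^2$ and $\gen{z,\delta}$ has finite index in it. If $\varepsilon=-1$, then $\Fix(\gamma)\cong\Z$ and $\gen z$ has finite index in it.
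\item Suppose that the order is finite and $\varepsilon=1$. Then either $\gamma$ induces the identity, or $\Fix(\gamma)$ is conjugate to $\gen\Delta$ or $\gen{st}$ and so contains $\gen\delta$ with finite index.
\item Suppose that the order is finite and $\varepsilon=-1$. If $m$ is even and $\gamma$ is conjugate to some $\Delta^j\sigma\iota$, then $\Fix(\gamma)$ is the corresponding conjugate of $\Fix(\sigma\iota)=\gen\omega$. Otherwise $\Fix(\gamma)=\{1\}$.
\end{enumerate}
Moreover, $\Fix(\sigma)=\gen\Delta$, and $\Fix(s^k)=\gen s\times\gen\delta$ for $k\neq0$.
\end{theorem}

Call the cosets $g\gen\Delta$ \emph{nodes}. The sets $\Pi=\{p_i\gen\Delta\}_{i\in\Z}$ and $\Pi'=\{q_i\gen\Delta\}_{i\in\Z}$ each consist of $m$ nodes, cyclically ordered by $i$. Call the translates of $\Pi$ \emph{polygons}, and let $\mathcal T$ be the incidence graph of nodes and polygons.

\begin{lemma}\label{tree}
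The graph $\mathcal T$ is a tree on which $\widehat A$ acts, and each node has valence two. In $A$, vertex stabilisers are conjugate to $\gen\Delta$ or $\gen{st}$, and every edge has stabiliser $\gen\delta$. An element of $\widehat A$ that preserves a polygon rotates it if $\varepsilon=1$ and reflects it if $\varepsilon=-1$.
\end{lemma}

\begin{proof}
We use the Garside normal form \cite{BS}: each node is represented by a unique positive word with no alternating subword of length $m$.

If $g\Pi$ contains the node $\gen\Delta$, then $g=p_j^{-1}$ for some $j\in\Z$. The polygon $p_j^{-1}\Pi$ is $\Pi$ for even $j$ and $\Pi'$ for odd $j$, with matching cyclic orders. So $\gen\Delta$ lies in exactly these two polygons. The stabiliser of $\Pi$ is $\gen{st}$, which acts on $\Pi$ by rotations with kernel $\gen\delta$. By \eqref{pq}, both $\sigma$ and $\iota$ exchange $\Pi$ and $\Pi'$; the first preserves the cyclic orders and the second reverses them.

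A path without backtracking from $\gen\Delta$ first crosses a polygon, reading an alternating word of length between $1$ and $m-1$. At each later node it takes the other polygon, so it reads another such word beginning with the last letter already read. These paths therefore correspond exactly to normal forms, and $\mathcal T$ is a tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dihedral}]
Write $H=\Fix(\gamma)$. By Lemma \ref{tree}, $\gamma$ fixes a vertex of $\mathcal T$ if and only if $z$ has a non-trivial power that is central, that is, if and only if the induced automorphism has finite order.

\step{Case 1: infinite order.} The group $H$ translates the axis of $\gamma$. The kernel of this action is $H\cap\gen\delta$, which is $\gen\delta$ if $\varepsilon=1$ and trivial if $\varepsilon=-1$. This proves (1). The node $s^j\gen\Delta$ is at distance $2j$ from $\gen\Delta$ for $j\geq0$, so $s$ has translation length $2$. This is the least possible, whence $\Fix(s^k)=\gen s\times\gen\delta$.

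\step{Case 2: finite order, $\varepsilon=1$.} If $\gamma$ fixes an edge, then it fixes all adjacent edges by Lemma \ref{tree}, and so all of $\mathcal T$. For each $h\in A$, the element $\gamma(h)h^{-1}$ then lies in $\gen\delta$ and has height zero. Thus $H=A$.

Otherwise $\gamma$ fixes a single vertex. Then $H$ is contained in the stabiliser of that vertex, and equals it by Lemma \ref{height}. For $\gamma=\sigma$, the vertex is $\gen\Delta$.

\step{Case 3: finite order, $\varepsilon=-1$.} By Lemma \ref{height}, $H$ acts freely on $\mathcal T$. A reflection of a polygon fixes at most two nodes, so the fixed tree $Y$ of $\gamma$ has valence at most two. If $H\neq\{1\}$, then $Y$ must be a line, and $H$ acts on it by translations. In that case $\gamma$ fixes two nodes of a polygon, so $m=2r$ is even. After conjugation, $\gamma$ fixes $\gen\Delta$, $\Pi$ and $\Pi'$. Since $\Delta$ acts trivially and $\iota$ exchanges $\Pi$ and $\Pi'$, we get $\gamma=\Delta^j\sigma\iota$, which induces the same automorphism as $\sigma\iota$.

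Conversely, let $m=2r$ and $\gamma=\sigma\iota$. By \eqref{pq}, $\gamma(p_r)=p_r\Delta^{-1}$ and $\gamma(q_r)=q_r\Delta^{-1}$. Hence $\omega\in H$, and $q_r\gen\Delta$, $\gen\Delta$, $p_r\gen\Delta$ are consecutive nodes of the line $Y$. The element $\omega$ takes the first to the third. An element taking the second to the third has height $r$ modulo $m$, so is not in $H$. Therefore $H=\gen\omega$.
\end{proof}

\section{Fixed subgroups of large-type Artin groups}\label{secGeneral}

Now $\Gamma$ is again an arbitrary large-type graph. We write $H=\Fix(\gamma)$ throughout.

\subsection{Automorphisms acting elliptically}

Let $\Gamma^\sigma$ be the subgraph induced by the vertices that $\sigma$ fixes. Call an edge of $\Gamma$ \emph{swapped} if $\sigma$ exchanges its ends, and \emph{odd} or \emph{even} according to its label.

\begin{notation}\label{basis}
For a vertex $a$ of $\Gamma^\sigma$, let $\Gamma_a$ be the component of $a$ in the graph obtained from $\Gamma^\sigma$ by deleting the even edges. Put $h_{st}=\Delta_{st}$ if $\varepsilon=1$, and $h_{st}=\omega_{st}$ if $\varepsilon=-1$. Choose a spanning tree of $\Gamma_a$, and let $g_s$ be the product of the elements $h_{uv}$ along the path from $a$ to $s$ in this tree. Orient the edges of $\Gamma_a$, and define two families.
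\begin{itemize}
\item $\mathcal L$ consists of the elements $g_sh_{st}g_t^{-1}$, one for each oriented edge $(s,t)$ of $\Gamma_a$ outside the spanning tree.
\item $\mathcal Z$ consists of the elements $g_s\delta_{st}g_s^{-1}$, one for each oriented edge $(s,t)$ of $\Gamma_a$, and one for each pair $(s,t)$ with $s\in\Gamma_a$ and $\{s,t\}$ an even edge of $\Gamma^\sigma$.
\end{itemize}
\end{notation}

\begin{theorem}\label{elliptic}
Let $\gamma\in\widehat A$ be elliptic. After conjugation, one of the following holds.
\begin{enumerate}
\item $\gamma=\sigma$. Then $H=A_{\Gamma^\sigma}*F$, where $F$ is free on the elements $\Delta_{st}$ of the swapped edges.
\item $\gamma=\sigma\iota$. Then $H$ is free on the elements $\omega_{st}$ of the even swapped edges.
\item $\gamma=a^k\sigma$, with $\sigma(a)=a$ and $k\neq0$. Then $H=\gen a\times F$, where $F$ is free on $\mathcal L\cup\mathcal Z$.
\item $\gamma=a\sigma\iota$, with $\sigma(a)=a$. Then $H$ is free on $\mathcal L$.
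\item $X^\gamma=\{v_{st}\}$. Then $H$ is the fixed subgroup of the restriction of $\gamma$ to $A_{st}$, given by Theorem \ref{dihedral}.
\end{enumerate}
\end{theorem}

Every vertex of type $1$ can be written as $gv_s$ with $\hgt(g)=0$. The proof rests on this choice.

\begin{lemma}\label{key}
Let $\gamma=f\psi$ with $f\in A$, let $k=\hgt(f)$, and let $\hgt(g)=0$. Then $\gamma$ fixes $gv_s$ if and only if $\sigma(s)=s$ and $g^{-1}\gamma g=s^k\psi$.
\end{lemma}

\begin{proof}
The element $g^{-1}\gamma g=(g^{-1}f\psi(g))\psi$ fixes $v_s$ if and only if $\sigma(s)=s$ and $g^{-1}f\psi(g)\in\gen s$. The height of $g^{-1}f\psi(g)$ is $k$.
\end{proof}

\begin{proposition}\label{type0}
If $\gamma$ is $\sigma$ or $\sigma\iota$, then $H$ is as in Theorem \ref{elliptic}(1) or (2).
\end{proposition}

\begin{proof}
Every vertex of type $0$ or $1$ in $X^\gamma$ is $gv_U$ for some $g\in H$. This is clear for type $0$, and is Lemma \ref{key} with $k=0$ for type $1$. A simplex whose vertex of least type is $gv_U$ lies in $gK$. Since $X^\gamma$ is connected and contains $v_\emptyset$, each of its type $2$ vertices lies on one of its edges. So $K\cap X^\gamma$ is a strict fundamental domain for $H$ acting on $X^\gamma$.

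A group acting on a simply connected complex with a strict fundamental domain is the direct limit of the stabilisers of the simplices of that domain \cite[II.12.21]{BH}. Thus $H$ is the direct limit of the groups $H\cap A_U$ with $\sigma(U)=U$. By Theorem \ref{dihedral}, these are as follows. If $\sigma$ fixes $U$ pointwise, we get $A_U$ for $\gamma=\sigma$, and the trivial group for $\gamma=\sigma\iota$. If $U=\{s,t\}$ is swapped, we get $\gen{\Delta_{st}}$ for $\gamma=\sigma$; for $\gamma=\sigma\iota$ we get $\gen{\omega_{st}}$ if $U$ is even and the trivial group if $U$ is odd. A swapped edge has no invariant proper subset other than $\emptyset$, so its group is a free factor of the limit.
\end{proof}

\begin{proposition}\label{type1}
If $\gamma$ is $a^k\sigma$ with $k\neq0$, or $a\sigma\iota$, where $\sigma(a)=a$, then $H$ is as in Theorem \ref{elliptic}(3) or (4). In the first case, every edge of $X^\gamma$ has stabiliser $\gen a$ in $A$.
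\end{proposition}

\begin{proof}
Write $\gamma=a^k\psi$, with $k=1$ if $\varepsilon=-1$, and put $\gamma_s=s^k\psi$. If $\gamma$ fixed $gv_\emptyset$, heights would give $k=(1-\varepsilon)\hgt(g)$, which is impossible. So $Y=X^\gamma$ is a tree with vertices of types $1$ and $2$. Give the edge $g[v_s,v_{st}]$ the label $(s,t)$.

\step{Step 1: the quotient graph.} By Lemma \ref{key}, the type $1$ vertices of $Y$ are the $gv_s$ with $s\in\Gamma^\sigma$ and $g^{-1}\gamma g=\gamma_s$. If $g$ and $g'$ both satisfy this equation, then $g'g^{-1}\in H$. The edges of $Y$ at $gv_s$ are the $g[v_s,v_{st}]$ with $\{s,t\}$ an edge of $\Gamma^\sigma$. Hence $Y/H$ has at most one type $1$ vertex for each $s$, and at most one edge with each label.

Consider such a neighbour $gv_{st}$ of $gv_s$. By Lemma \ref{key} for $\gamma_s$, the edges of $Y$ at $gv_{st}$ are the $gh[v_u,v_{st}]$, where $u\in\{s,t\}$ and $h\in A_{st}$ satisfy
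\begin{equation}\label{conj}
h^{-1}\gamma_sh=\gamma_u,\qquad\text{that is,}\qquad h^{-1}s^k\psi(h)=u^k.
\end{equation}
If $m_{st}$ is even, there is no solution with $u=t$. Indeed, the homomorphism $A_{st}\to\Z$ with $s\mapsto1$ and $t\mapsto0$ would give $k\in(1-\varepsilon)\Z$. If $m_{st}=2r+1$, then $h=h_{st}$ is a solution with $u=t$. For $\varepsilon=1$, this is the relation $s\Delta_{st}=\Delta_{st}t$. For $\varepsilon=-1$, \eqref{pq} and symmetry give
$$p_{r+1}^{-1}\,s\,\iota(p_{r+1})=p_{r+1}^{-1}p_{-r}=\Delta_{st}^{-1}=q_{r+1}^{-1}\,t\,\iota(q_{r+1}),$$
which says that $\omega_{st}^{-1}s\,\iota(\omega_{st})=t$.

It follows that $Y/H$ is the barycentric subdivision of $\Gamma_a$, with one pendant edge attached at $s$ for each even edge $\{s,t\}$ of $\Gamma^\sigma$. Also $g_s^{-1}\gamma g_s=\gamma_s$, so the edge labelled $(s,t)$ lifts to $g_s[v_s,v_{st}]$. For an edge $\{s,t\}$ of the spanning tree, the lifts of its two halves meet. For any other edge $(s,t)$ of $\Gamma_a$, the element $g_sh_{st}g_t^{-1}\in H$ takes $g_tv_{st}$ to $g_sv_{st}$. So $\mathcal L$ is a set of stable letters for the quotient graph of groups \cite[I.5.4]{Ser}.

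\step{Step 2: the stabilisers.} The stabilisers in $H$ of $gv_s$ and $gv_{st}$ are the conjugates by $g$ of $\Fix(\gamma_s)\cap\gen s$ and $\Fix(\gamma_s)\cap A_{st}$. If $\varepsilon=-1$, then $\gamma_s$ acts on $A_{st}$ as the involution $s\iota$. Both groups are trivial by Lemma \ref{height} and Theorem \ref{dihedral}(3), so $H$ is free on $\mathcal L$.

If $\varepsilon=1$, the two groups are $\gen s$ and $\gen s\times\gen{\delta_{st}}$. In \eqref{conj}, the element $huh^{-1}$ is a $k$-th root of $s^k$. It therefore lies in the free abelian group $\gen s\times\gen{\delta_{st}}$, and equals $s$. So adjacent edges of $Y$ have the same stabiliser, which by connectedness is $\gen a$. Thus $\gen a$ is normal in $H$, and central by Lemma \ref{height}. The group $H/\gen a$ acts on $Y$ with trivial stabilisers, except at type $2$ vertices, where the stabiliser is infinite cyclic and generated by $g\delta_{st}g^{-1}$. So $H/\gen a$ is free on the image of $\mathcal L\cup\mathcal Z$, and the central extension splits.
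\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
If $\gamma$ fixes a vertex of type $0$, then it is conjugate to $\psi$, and Proposition \ref{type0} applies. If it fixes a vertex of type $1$ but none of type $0$, then by Lemma \ref{key} it is conjugate to $a^k\psi$ with $\sigma(a)=a$ and $k\neq0$. When $\varepsilon=-1$, conjugation by $a$ changes $k$ by $2$, so $k$ is odd and may be taken to be $1$. Then Proposition \ref{type1} applies. Otherwise the connected subcomplex $X^\gamma$ is a single vertex of type $2$, which $H$ fixes. This gives (5).
\end{proof}

\subsection{Automorphisms acting hyperbolically}

Suppose that $a,b,c$ are standard generators with $m_{ab}=m_{bc}=m_{ac}=3$. Put
$$x=abc,\qquad E=\gen{b,x}.$$
Let $(s_i)_{i\in\Z}$ be the $3$-periodic sequence with $(s_1,s_2,s_3)=(a,b,c)$, and define $w_i$ for $i\in\Z$ by $w_0=1$ and $w_i=w_{i-1}s_i$.

\begin{definition}
A \emph{shift of length $k$} for the ordered triple $(a,b,c)$ is an element $w_k\sigma\in\widehat A$, where $\sigma\in\Aut(\Gamma)$ satisfies $\sigma(s_i)=s_{i+k}$ for all $i$. It is \emph{even} if $k$ is even.
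\end{definition}

\begin{theorem}\label{hyperbolic}
Let $\gamma=g\psi\in\widehat A$ be hyperbolic. Let $N$ be the order of $\psi$, and let $z=\gamma^N=g\psi(g)\cdots\psi^{N-1}(g)\in A$.
\begin{enumerate}
\item If $\gamma$ is conjugate to an even shift, then $H$ is the corresponding conjugate of $E$, and $H\cong A_4$.
\item If not, and if $\varepsilon=1$ and a conjugate $y$ of a standard generator fixes an axis of $\gamma$ pointwise, then $H\cong\Z^2$ and $\gen{y,z}$ has finite index in $H$.
\item If $\gamma$ is not conjugate to an even shift, but commutes with a conjugate $y$ of some $abcabc$ as above with $\gen y\cap\gen z=\{1\}$, then $H\cong\Z^2$ and $\gen{y,z}$ has finite index in $H$.
\item In all other cases, and in particular whenever $\varepsilon=-1$, we have $H\cong\Z$ and $\gen z$ has finite index in $H$.
\end{enumerate}
\end{theorem}

Remark \ref{explicit} lists the elements in (1) and (3) explicitly.

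\subsubsection{Strips}

The vertices $v_U$ with $U\subsetneq\{a,b,c\}$ span an equilateral Euclidean triangle $\Theta$ with centre $v_\emptyset$. Following \cite{VasIso}, we call its translates \emph{principal triangles}. We label the sides of $\Theta$ by $a,b,c$ according to their midpoints, and extend the labels $A$-equivariantly. The principal triangles containing the side of $g\Theta$ labelled $s$ are the $gs^j\Theta$, $j\in\Z$.

Let $\Sigma=\bigcup_iw_i\Theta$. The triangles $w_{i-1}\Theta$ and $w_i\Theta$ share their side labelled $s_i$. Any three consecutive $s_i$ are distinct, so the triangles are glued like a row of equilateral triangles in the plane. A straight segment in this row gives a local geodesic in $X$, because at each interior point its two directions are joined in the link by a path of length $\pi$ without backtracking. So $\Sigma$ is an isometrically embedded flat strip.

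The side of $w_i\Theta$ on the boundary of $\Sigma$ has label $s_{i+2}$, and its stabiliser is generated by $b_i=w_is_{i+2}w_i^{-1}$. The sides with even $i$ form one boundary line $\ell$. The braid relation between $s_{i+1}$ and $s_{i+2}$ gives $b_{i+2}=b_i$. Hence $b=b_0$ fixes $\ell$ pointwise.

An element $g\psi$ that sends each $w_i\Theta$ to $w_{i+k}\Theta$ satisfies $g\psi(w_i)=w_{i+k}$ for all $i$. This means that $g=w_k$ and $\psi(s_i)=s_{i+k}$. So the shifts are exactly the elements of $\widehat A$ that preserve $\Sigma$ and its direction, and the even shifts are those that translate $\Sigma$. The shifts in $A$ are the powers of $x$, and $x$ exchanges the two boundary lines. An even shift of length $k$ conjugates $b$ to $b_k=b$, and conjugates $x$ to a shift of length $3$ in $A$, which is $x$. So even shifts commute with $E$.

\begin{proposition}\label{strip}
Let $\rho$ be an even shift of non-zero length. Then every line parallel to $\ell$ is an axis of $\rho$, and $\Fix(\rho)=E\cong A_4$. Every element of $\widehat A$ that commutes with $\rho$ is the product of an element of $E$ and an even shift.
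\end{proposition}

\begin{proof}
Let $T\times\R$ be the union of the lines parallel to $\ell$. The group $E$ acts on $T$, and $\Sigma$ projects to a segment $I=[\ell,x\ell]$. No line in the interior of $\Sigma$ lies in the $1$-skeleton, so by Lemma \ref{parallel} no interior point of $I$ is a branch point. The group $\gen b$ permutes the triangles at any edge of $\ell$ simply transitively. By the same lemma, the directions of $T$ at $\ell$ are exactly those of the segments $b^jI$, and these are distinct.

It follows that $T$ is a simplicial tree whose edges are the $E$-translates of $I$, and that $E$ is transitive on oriented edges. As $\rho$ translates $\Sigma$ and commutes with $E$, it translates every line of $T\times\R$.

An element of $\widehat A$ commuting with $\rho$ acts on $T$ and preserves the direction of $\R$. After multiplication by an element of $E$, it fixes $I$ pointwise, and so is an even shift. The even shifts in $A$ are the powers of $x^2$, so $\Fix(\rho)=E$. In $E$, the stabiliser of the midpoint of $I$ is $\gen x$, the pointwise stabiliser of $I$ is $\gen{x^2}$, and the stabiliser of $\ell$ is $\gen b\times\gen{x^2}$. Bass--Serre theory gives
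$$E=\big(\gen b\times\gen{x^2}\big)*_{\gen{x^2}}\gen x=\gen{b,x\mid bx^2=x^2b}.$$
Substituting $b=v$ and $x=uv$ gives the presentation of $A_4$.
\end{proof}

\subsubsection{Flats}

Let $P\subseteq X$ be a \emph{flat}, that is, an isometrically embedded Euclidean plane. By invariance of domain, $P$ contains every triangle whose interior it meets, so it is a union of triangles. The link of a type $0$ vertex of $X$ is $\Gamma$, with edge lengths $\pi-\pi/m_{st}\geq2\pi/3$. Its only cycles of length $2\pi$ are triangles with all labels $3$. So $P$ is tiled by principal triangles, in the usual equilateral pattern.

The sides of the tiles form three families of parallel lines, which we call \emph{walls}. Adjacent tiles have the form $g\Theta$ and $gs^j\Theta$, so reflections in walls preserve the labels of sides. These reflections generate a group that is transitive on tiles, and which therefore contains every label-preserving symmetry of the tiling.

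Choose unit normals $\nu_1,\nu_2,\nu_3$ to the three families, with sum zero. If crossing a side in the direction of its normal leads from $g\Theta$ to $gs^j\Theta$, we give that side the \emph{weight} $1/j\in[-1,1]$.

\begin{lemma}\label{hexagon}
The weight is constant along each wall, and the weights of any three concurrent walls satisfy
\begin{equation}\label{quadratic}
u_1u_2+u_2u_3+u_3u_1=-1.
\end{equation}
\end{lemma}

\begin{proof}
Six tiles surround a vertex $gv_{st}$, where $m_{st}=3$. The two ways of going from one tile to the opposite tile cross the three walls in opposite orders. They give a relation
$$s^it^js^k=t^{k'}s^{j'}t^{i'}$$
in $A_{st}$ with non-zero exponents, in which $i$ and $i'$ record crossings of the same wall in the same direction, and likewise for $j,j'$ and $k,k'$. Apply the representation $s\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $t\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ of $A_{st}$:
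$$\begin{pmatrix}1-ij&i+k-ijk\\-j&1-jk\end{pmatrix}=\begin{pmatrix}1-i'j'&j'\\i'j'k'-i'-k'&1-j'k'\end{pmatrix}.$$
With $\lambda=j/j'$, we obtain $i'=\lambda i$, $k'=\lambda k$ and $j'=i+k-ijk$. Comparing heights,
$$0=(i+j+k)-(i'+j'+k')=(1-\lambda)(i+k-j')=(1-\lambda)\,ijk.$$
So $\lambda=1$, which proves the first claim, and $j=i+k-ijk$. The three successive crossing directions turn by $\pi/3$ each time, so the three weights are $\pm(1/i,-1/j,1/k)$. Dividing the last equation by $ijk$ gives \eqref{quadratic}.
\end{proof}

Call a family of walls \emph{special} if the other two families have constant weights $1$ and $-1$, in some order.

\begin{proposition}\label{average}
If two elements of $A$ act on $P$ as independent translations, then $P$ has a special family. Any strip between consecutive walls of a special family is an $A$-translate of $\Sigma$, for a suitable triple $(a,b,c)$.
\end{proposition}

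\begin{proof}
Number the walls of each family by $\Z$, so that walls $j_1,j_2,j_3$ of the three families are concurrent exactly when $j_1+j_2+j_3=0$. Translations in $A$ preserve weights, so the three sequences of weights have a common period $M$. Let $\mu_1,\mu_2,\mu_3\in[-1,1]$ be their means.

Average \eqref{quadratic} over all triples in $(\Z/M\Z)^3$ with sum zero. Any two coordinates of such a triple are independent and uniformly distributed, so $\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1=-1$. Equivalently,
$$(1+\mu_1)(1+\mu_2)(1+\mu_3)+(1-\mu_1)(1-\mu_2)(1-\mu_3)=0.$$
Both products are non-negative, so both vanish. One family thus has mean $1$ and another has mean $-1$. All weights lie in $[-1,1]$, so these two families have constant weight.

Say that they are the first and the second. Walk along a strip of the third family in the direction $\nu_1-\nu_2$. Each step leads from a tile $g\Theta$ to a tile $gs\Theta$, with exponent $1$. Any three consecutive sides crossed have distinct labels, so the strip is a translate of $\Sigma$.
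\end{proof}

\subsubsection{The fixed subgroup}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Point (1) is Proposition \ref{strip}. Assume from now on that $\gamma$ is not conjugate to an even shift.

We always have $\Z\cong\gen z\leq H$. Under the hypothesis of (2), $\gen y$ is the pointwise stabiliser in $A$ of an axis of $\gamma$. It is normalised by $\gamma$, so $y\in H$ by Lemma \ref{height}. Thus in both (2) and (3) we have $\Z^2\cong\gen{y,z}\leq H$, and $\varepsilon=1$. It remains to show that either $H\cong\Z$, or $H\cong\Z^2$ and the hypothesis of (2) or (3) holds. Write $X^\gamma=T\times\R$.

\step{Case 1: every element of $H$ fixes a point of $T$.} Let $\theta\colon H\to\R$ record the translation of the second factor. Each $h\in H$ translates some axis of $\gamma$ by $\theta(h)$, so its translation length is $|\theta(h)|$. By Lemma \ref{discrete}, $\theta(H)\cong\Z$. If $\theta$ is injective, we are done.

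Otherwise, each non-trivial element of $\ker\theta$ fixes exactly one point of $T$, as it cannot fix a flat strip pointwise. Any two of them fix the same point, since their product has a fixed point. So $\ker\theta$ fixes an axis of $\gamma$ pointwise. It is therefore generated by some $y^j\neq1$, where $y$ is conjugate to a standard generator. Proposition \ref{type1}, applied to $y^j$, shows that $y$ also fixes this axis. By Lemma \ref{height}, $\varepsilon=1$ and $y^j$ is central in $H$. So $H\cong\Z^2$, and we are in (2).

\step{Case 2: some $h\in H$ translates a line $L\subseteq T$.} The elements $h$ and $z$ act on the flat $P=L\times\R$ as independent translations, so Proposition \ref{average} applies. The axes of $\gamma$ are not parallel to a special family, for otherwise $\gamma$ would translate an $A$-translate of $\Sigma$ and be conjugate to an even shift.

After conjugation, $\Sigma$ is a strip of a special family of $P$. By Proposition \ref{strip}, $y=x^2=abcabc$ translates $P$ along that family. The commutator $[\gamma,y]\in A$ fixes $P$ pointwise, so it is trivial. As $y$ and $z$ translate in different directions, the hypothesis of (3) holds.

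We claim that $H$ preserves $P$ and acts on it by translations. This will finish the proof: the action is faithful and preserves the tiling, so $H\cong\Z^2$.

Suppose that some $f\in H$ is not a translation of $P$. We show that the axes of $\gamma$ are parallel to a family of walls, say the third, and that
\begin{itemize}
\item[$(*)$] if one of the first two families has constant weight $u$, then the other has constant weight $-u$.
\end{itemize}
By Proposition \ref{average}, at least one of the first two families has constant weight $\pm1$. So $(*)$ makes the third family special, which is a contradiction.

\step{Case 2.1: $fL=L$.} Then $f$ reverses $L$, and the linear part of $f|_P$ is the reflection in the direction of the axes. Since $f$ preserves labels, $f|_P$ is a product of reflections in walls. Hence this direction is that of a family of walls, say the third. The linear part exchanges $\nu_1$ and $-\nu_2$, so $f$ exchanges the first two families and negates their weights. This gives $(*)$.

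\step{Case 2.2: $fL\neq L$.} Then $T$ contains a ray that meets $L$ only at its origin. This yields a second flat $P'$ whose intersection with $P$ is a half-plane bounded by an axis $\ell'$. By Lemma \ref{parallel}, $\ell'$ lies in the $1$-skeleton and each of its edges is in at least three triangles. A line in the $1$-skeleton of $P$ is either a wall or runs along altitudes of tiles. In the second case it contains an edge $g[v_\emptyset,v_{st}]$, which lies in only two triangles. So $\ell'$ is a wall, say of the third family.

Use the same normals for $P$ and $P'$ on their common half-plane. The walls crossing $\ell'$ then have the same weights in both flats. The weights $u_3$ and $u_3'$ of $\ell'$ differ, because the two flats continue beyond $\ell'$ with different tiles. At each type $2$ vertex of $\ell'$, subtracting the two instances of \eqref{quadratic} gives
$$(u_3-u_3')(u_1+u_2)=0.$$
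So $u_1=-u_2$ there. Every wall of the first two families passes through such a vertex, and $(*)$ follows.
\end{proof}

\begin{remark}\label{explicit}
The even shifts are the elements $x^{2q}\sigma$, $x^{2q}ab\,\sigma$ and $x^{2q}c^{-1}b^{-1}\sigma$ with $q\in\Z$, where $\sigma$ sends $(a,b,c)$ to $(a,b,c)$, $(c,a,b)$ and $(b,c,a)$ respectively. They are hyperbolic except in the first form with $q=0$. (The arXiv version of \cite{JV} excludes $q=0$ in all three forms. This does not affect the list of groups in Theorem \ref{main}.)

By Proposition \ref{strip}, $\gamma$ commutes with $x^2$ exactly when $\gamma=e\rho$, with $e\in E$ and $\rho$ an even shift. Here $\rho$ commutes with $e$ and has a power in $\gen{x^2}$. So the condition $\gen{x^2}\cap\gen z=\{1\}$ in (3) says that $e$ has infinite order in $E/\gen{x^2}\cong\Z*\Z/2\Z$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
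Every $\gamma\in\widehat A$ is elliptic or hyperbolic, so points (1) and (2) follow from Theorems \ref{dihedral}, \ref{elliptic} and \ref{hyperbolic}. All the groups listed are Artin groups: free products correspond to disjoint unions of graphs, and $\Z\times F$ to a star with all labels $2$. Point (4) therefore follows from (2) and (3).

We prove (3). In Theorem \ref{elliptic}(1) and (2), the rank is at most $n\leq n^2-2n+2$. For Theorem \ref{elliptic}(3) and (4), let $\Gamma_a$ have $p$ vertices and $e$ edges. Let $r$ be the number of pairs $(s,t)$ with $s\in\Gamma_a$ and $\{s,t\}$ an even edge of $\Gamma^\sigma$. Then
$$|\mathcal L|+|\mathcal Z|=(e-p+1)+(e+r)=1+\sum_{s\in\Gamma_a}\big(\deg_{\Gamma^\sigma}(s)-1\big)\leq1+n(n-2),$$
so $H$ has rank at most $n^2-2n+2$. In all remaining cases $n\geq2$, and $H$ has rank at most $2$.

Finally, let $\Gamma$ be complete with all labels odd, and let $\gamma$ be a standard generator. Then the inequality above is an equality, so $H$ is the product of $\Z$ and a free group of rank $(n-1)^2$. Its abelianisation has rank $n^2-2n+2$, so no presentation of $H$ has fewer generators.
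\end{proof}

\end{document}
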